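\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\ex}{ex}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}

\title[Twisted Cohomology and Mixed Substitutions]{Twisted Cohomology Detects One-dimensional Mixed Substitution Tiling Spaces}
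\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that \v{C}ech cohomology with local coefficients decides whether a one-dimensional tiling space $\Omega$ comes from a mixed substitution system.
Let $b(\Omega)$ be the supremum of $(\dim H^1-\dim H^0)/\mathrm{rank}$ over all local systems of vector spaces over division rings.
We prove that $b(\Omega)+1$ is exactly the least first Betti number of graphs with inverse limit $\Omega$.
It follows that $b$ is finite if and only if $\Omega$ is generated by a growing sequence of substitutions from a finite family, and that the topological rank lies between $b+1$ and $2b$.
We then show that $b$ is multiplicative under finite covers and decreases strictly under proper factor maps.
For substitutions, and for uniformly recurrent mixtures of them, $b$ is attained by a flat unitary bundle.
An example shows that coefficients with solvable holonomy are not enough.
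\end{abstract}

\maketitle

\section{Introduction and Definitions}\label{SEC:intro}

G\"ahler and Maloney \cite{GM} proved that the first \v{C}ech cohomology of a one-dimensional mixed substitution tiling space with $n$ tiles has rank at most $n^2-n+1$.
Our aim is a converse.
We want to read off from cohomology whether a given tiling space has a mixed substitution description at all, and how small a complex suffices to describe it.
Constant coefficients cannot do this, but local coefficients can.
The definitions are given in Sections \ref{SEC:spaces}--\ref{SEC:local} and the main theorems in Section \ref{SEC:results}.

The subshifts in question are those of finite topological rank.
Donoso, Durand, Maass and Petite \cite{DDMP} identified these with the primitive, proper, recognizable $S$-adic subshifts on bounded alphabets.
Espinoza \cite{E} showed that, for aperiodic minimal subshifts, those three conditions can be replaced by growth of the supertiles.
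Both results characterize the class by the existence of a suitable presentation.
The usual obstructions to finite rank come from entropy, ergodic measures, the dimension group and asymptotic orbits; see \cite{DDMP,E}.
The obstruction given here is complete.

Non-abelian invariants of tiling spaces were introduced in \cite{Sa} and developed in \cite{GLS}.
Our main source of ideas is the theorem of Jaikin-Zapirain \cite{J} that compressed subgroups of free groups are $L^2$-independent.
Remark \ref{REM:credit} explains the relation.

\subsection{Tiling Spaces}\label{SEC:spaces}

Throughout, $T$ is a minimal homeomorphism of a Cantor set $X$, and
\[
\Omega=\Omega_X=X\times[0,1]\,/\,(x,1)\sim(Tx,0)
\]
is its suspension.
The hull of a repetitive non-periodic tiling of $\R$ with finite local complexity is homeomorphic to $\Omega_X$ for an infinite minimal subshift $X$, whatever the tile lengths.
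Let us therefore call $\Omega$ a \emph{tiling space}.

A \emph{partition} is always a finite partition of $X$ into non-empty clopen sets, called \emph{cells}.
We write $\cQ\geq\cP$ if $\cQ$ refines $\cP$, and $\cP\vee\cQ$ for the common refinement.
For a vector space $V$, let $C(X,V)$ be the space of locally constant functions $X\to V$, and let $C_\cP(V)$ be the subspace of functions constant on the cells of $\cP$.
Put $\tau f=f\circ T$.

\subsection{Mixed Substitution Systems}\label{SEC:mixed}

A \emph{substitution} on a finite alphabet $\A$ assigns to each letter a non-empty word.

\begin{defn}
Let $F=\{\phi_1,\ldots,\phi_k\}$ be a finite family of substitutions on $\A$, let $s\in\{1,\ldots,k\}^\N$, and put $\Phi_j=\phi_{s_1}\cdots\phi_{s_j}$.
The subshift $\Sigma_{F,s}$ consists of the bi-infinite sequences all of whose finite subwords occur in words $\Phi_j(a)$, with $j\in\N$ and $a\in\A$.
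The system $(F,s)$ is \emph{growing} if $\min_a|\Phi_j(a)|\to\infty$.
\end{defn}

The primitive systems of \cite{GM} are growing.
We do not assume recognizability, self-correction, or a common Perron--Frobenius eigenvector.

A \emph{Kakutani--Rokhlin partition} with $K$ \emph{towers} is a partition of the form $\{T^jB_i: 1\leq i\leq K,\ 0\leq j<h_i\}$.
Its cells are called \emph{floors}, and its \emph{base} is $\bigcup_iB_i$.

\begin{defn}[see \cite{HPS,DDMP}]
The \emph{topological rank} $K(X)$ is the least $K$ for which there is a refining sequence of Kakutani--Rokhlin partitions with at most $K$ towers, which generates the topology and whose bases decrease to a point.
If there is no such $K$, then $K(X)=\infty$.
\end{defn}

\subsection{Local Coefficients}\label{SEC:local}

Let $D$ be a division ring.
A \emph{local system} $E$ of rank $m$ on $\Omega$ is a locally constant sheaf of $m$-dimensional right $D$-vector spaces.
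Its pullback to $X\times[0,1]$ is trivial, so $E$ is described by a locally constant map $\rho:X\to GL_m(D)$.
By the Mayer--Vietoris sequence, the \v{C}ech cohomology groups $H^0(\Omega;E)$ and $H^1(\Omega;E)$ are the kernel and cokernel of
\[
\delta:C(X,D^m)\to C(X,D^m),\qquad \delta\xi=\xi-\rho\,\tau\xi .
\]
Let $h^j(\Omega;E)$ denote their dimensions over $D$.
Minimality gives $h^0\leq m$.

\begin{defn}
Let
\[
b(\Omega)=\sup_E\frac{h^1(\Omega;E)-h^0(\Omega;E)}{\operatorname{rank}E},
\]
where $E$ runs over all non-zero local systems over all division rings.
Let $r(\Omega)$ be the least $r$ such that $\Omega$ is homeomorphic to an inverse limit of finite connected graphs with first Betti number at most $r$, or $\infty$ if there is none.
The bonding maps may be arbitrary continuous maps.
\end{defn}

Both numbers are homeomorphism invariants.

\subsection{The Main Results}\label{SEC:results}

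On a finite graph, the quotient in the definition of $b$ is always minus the Euler characteristic.
On a tiling space it depends on $E$, and its largest value has the following meaning.

\begin{thm}\label{THM:A}
For every minimal Cantor system,
\[
b(\Omega)=r(\Omega)-1 .
\]
Local systems of rank one suffice to compute $b(\Omega)$.
\end{thm}

\begin{thm}\label{THM:B}
Let $X$ be an infinite minimal subshift with tiling space $\Omega$.
The following are equivalent.
\begin{enumerate}[(i)]
\item $b(\Omega)<\infty$.
\item $X$ has finite topological rank.
\item $X=\Sigma_{F,s}$ for a growing system $(F,s)$, possibly on a larger alphabet.
\item $\Omega$ is homeomorphic to the suspension of $\Sigma_{F,s}$ for a growing system $(F,s)$.
\end{enumerate}
Moreover,
\[
b(\Omega)+1\leq K(X)\leq 2b(\Omega),
\]
and $b(\Omega)\leq n^2-n$ if the system in (iv) has $n$ letters.
\end{thm}

In particular, $K(X)=2$ if and only if $b(\Omega)=1$.
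The new part of the equivalence is the cohomological condition (i); that (iv) implies (ii) is essentially \cite[Corollary 1.4]{E}, and it receives a short proof here.
Theorem \ref{THM:A} is proved in Section \ref{SEC:complex}.
Section \ref{SEC:rank} contains the proof of Theorem \ref{THM:B} and the results on covers, factors and unitary bundles.

\section{Shrinking the Approximating Complex}\label{SEC:complex}

A small complex forces small cohomology, and the difficulty is to reverse this.
We do so in two steps.
Small cohomology for one generic local system yields a finite-dimensional space of functions that behaves like the space of $0$-cochains of a small graph.
We then show that such a linear imitation of a graph can be replaced by a true graph at no cost.

\subsection{Graph Models}

\begin{defn}
A \emph{model} is a pair of partitions $(\cV,\cE)$ with $\cE\geq\cV\vee T^{-1}\cV$.
Its \emph{excess} is $|\cE|-|\cV|$.
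For a partition $\cP$, let $\ex(\cP)$ be the least excess of a model with $\cE\geq\cP$, and let $\ex(X)=\sup_\cP\ex(\cP)$.
\end{defn}

A model defines a directed graph with vertex set $\cV$ and edge set $\cE$.
The edge $e$ runs from the vertex containing $e$ to the vertex containing $Te$.
By minimality this graph is strongly connected, so its first Betti number is its excess plus one.
The space $\Omega$ maps onto it, by sending $\{x\}\times[0,1]$ along the edge that contains $x$.
Note that $\ex(\cP)$ is monotone in $\cP$ and that $\ex(T\cP)=\ex(\cP)$.

\begin{lem}\label{LEM:fine}
For every partition $\cQ$ there is a model with $\cV\geq\cQ$ and excess at most $\ex(\cQ\vee T^{-1}\cQ)$.
\end{lem}
\begin{proof}
Take a model of least excess with $\cE\geq\cQ\vee T^{-1}\cQ$.
Then $(\cV\vee\cQ,\cE)$ is also a model, with the same edges and at least as many vertices.
\end{proof}

\begin{prop}\label{PROP:easy}
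$b(\Omega)\leq r(\Omega)-1\leq\ex(X)$.
\end{prop}
\begin{proof}
Suppose that $\Omega=\varprojlim\Gamma_n$, where the $\Gamma_n$ are connected graphs with first Betti number at most $r$.
Let $E$ have rank $m$.
By the continuity of \v{C}ech theory, $E$ is pulled back from some $\Gamma_n$, and $H^j(\Omega;E)=\varinjlim_{N\geq n}H^j(\Gamma_N;E)$.
Counting cells gives $h^1(\Gamma_N;E)\leq m(r-1)+h^0(\Gamma_N;E)$.
A non-zero section over $\Gamma_N$ vanishes nowhere, so $h^0(\Gamma_N;E)\leq h^0(\Omega;E)$.
Passing to the limit proves the first inequality.

If $\ex(X)<\infty$, Lemma \ref{LEM:fine} gives models $(\cV_n,\cE_n)$ of excess at most $\ex(X)$, with $\cV_{n+1}\geq\cE_n$ and with cell diameters tending to zero.
Inclusion of cells defines maps between their graphs.
The natural map from $\Omega$ to the inverse limit is continuous and injective.
It is onto by compactness, since $\Omega$ maps onto each graph.
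This proves the second inequality.
\end{proof}

\subsection{Linear Models}

Write $\cC=C(X,\Q)$ and $\cC_\cP=C_\cP(\Q)$.
For a finite-dimensional subspace $W\subseteq\cC$, put
\[
N_\cP(W)=\cC_\cP\cdot(W+\tau W),\qquad \partial_\cP W=\dim N_\cP(W)-\dim W\geq0 .
\]
Here a product of subspaces means the span of the products.
The operator $N_\cP$ preserves sums and inclusions.
Hence
\begin{equation}\label{EQ:submodular}
\partial_\cP(W_1+W_2)+\partial_\cP(W_1\cap W_2)\leq\partial_\cP W_1+\partial_\cP W_2 .
\end{equation}

If $(\cV,\cE)$ is a model with $\cE\geq\cP$, then $N_\cP(\cC_\cV)\subseteq\cC_\cE$, so $\partial_\cP\cC_\cV$ is at most the excess.
Arbitrary subspaces do no better.

\begin{prop}\label{PROP:linear}
$\ex(\cP)$ is the minimum of $\partial_\cP W$ over all finite-dimensional subspaces $W\subseteq\cC$ that contain the constant function $1$.
\end{prop}
\begin{proof}
Let $\mu$ be this minimum, and call a subspace that contains $1$ and attains it \emph{optimal}.
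We have just seen that $\mu\leq\ex(\cP)$.
Fix a partition $\cQ$ such that $\cC_\cQ$ contains an optimal subspace.
By \eqref{EQ:submodular}, the sum of two optimal subspaces is optimal, so $\cC_\cQ$ contains a largest one.
Call it $W$, and put $N=N_\cP(W)$.

Let us say that a partition $\cV$ is \emph{admissible} if
\[
\cC_\cV W\subseteq W\qquad\text{and}\qquad\cP\vee\cV=\cP\vee T^{-1}\cV .
\]
The trivial partition is admissible, and every admissible partition satisfies $\cC_\cV\subseteq W$.
So we may choose an admissible $\cV$ with the largest number of cells.
Put $\cE=\cP\vee\cV$.
Then $(\cV,\cE)$ is a model with $\cE\geq\cP$, and it is enough to show that its excess is at most $\mu$.

Suppose that it is not.
We have $\cC_\cE=\cC_\cP\cC_\cV=\cC_\cP\,\tau\cC_\cV$, so both $\cC_\cP W$ and $\cC_\cP\,\tau W$ are $\cC_\cE$-modules.
Thus $N$ is a $\cC_\cE$-module containing $\cC_\cE$.
The inequality $\mu<|\cE|-|\cV|$ says that
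\[
\dim(N/\cC_\cE)<\dim(W/\cC_\cV).
\]
The map $W/\cC_\cV\to N/\cC_\cE$ induced by $\tau-1$ therefore has a kernel.
In other words, there is a function
\[
f\in W\setminus\cC_\cV\qquad\text{with}\qquad z:=\tau f-f\in\cC_\cE .
\]

Define
\begin{align*}
W'&=\{w\in W: fw\in W\}, & W''&=W+fW,\\
N'&=\{u\in N: fu\in N\}, & N''&=N+fN .
\end{align*}
The surjection $W\oplus W\to W''$ given by $(w_1,w_2)\mapsto fw_1+w_2$ has kernel isomorphic to $W'$.
So $\dim W'+\dim W''=2\dim W$, and likewise $\dim N'+\dim N''=2\dim N$.

Both $N'$ and $N''$ are $\cC_\cP$-modules.
For $w\in W$ we have
\[
\tau(fw)=f\,\tau w+z\,\tau w,\qquad\text{where } z\,\tau w\in N .
\]
This shows that $\tau(fW)\subseteq N''$, and also that $\tau W'\subseteq N'$.
Consequently $N_\cP(W'')\subseteq N''$ and $N_\cP(W')\subseteq N'$, and so
\[
\partial_\cP W'+\partial_\cP W''\leq2\mu .
\]
Since $f\in W$, the space $W'$ contains $1$.
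Hence $\partial_\cP W'\geq\mu$, and $W''$ is optimal.
As $W\subseteq W''\subseteq\cC_\cQ$, it follows that $W''=W$; that is, $fW\subseteq W$.

Let $\cV'$ be obtained by cutting the cells of $\cV$ along the level sets of $f$.
Then $\cC_{\cV'}$ is the algebra $\cC_\cV[f]$, so it preserves $W$.
Furthermore,
\[
\cC_{\cP\vee\cV'}=\cC_\cE[f]=\cC_\cE[\tau f]=\cC_{\cP\vee T^{-1}\cV'},
\]
because $\tau f-f\in\cC_\cE$.
So $\cV'$ is admissible and has more cells than $\cV$, which is a contradiction.
\end{proof}

\subsection{A Generic Local System}

Let $\Delta$ be the free skew field over $\Q$ on finitely many non-commuting variables.
We need one fact about it, which rests on Cohn's theory of firs.

\begin{thm}[Fortin and Reutenauer \cite{FR}]\label{THM:FR}
Let $A_1,\ldots,A_k$ be rational matrices with $q$ columns, all of the same size, and let $x_1,\ldots,x_k$ be the variables of $\Delta$.
The kernel of $\sum_iA_ix_i$ on $\Delta^q$ has dimension
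\[
\max_U\Big(\dim U-\dim\sum_iA_iU\Big),
\]
where $U$ runs over the subspaces of $\Q^q$.
\end{thm}

Let $D=\Delta((t))$ be the division ring of Laurent series in a central variable $t$, with its $t$-adic topology.
Suppose that $\rho:X\to t\Delta^\times$ is locally constant.
Define $\rho_k$ for $k\in\Z$ by $\rho_0=1$ and $\rho_{k+1}(x)=\rho_k(x)\rho(T^kx)$.
For $z\in C(X,D)$, put
\[
Sz(x)=\sum_{k\geq0}\rho_k(x)z(T^kx).
\]

\begin{lem}\label{LEM:series}
The local system defined by such a $\rho$ has $h^0=0$.
A cochain $z$ is a coboundary if and only if $Sz$ takes finitely many values.
\end{lem}
\begin{proof}
If $\xi$ is locally constant and $\delta\xi=z$, then iterating $\xi=z+\rho\,\tau\xi$ gives $\xi=Sz$.
So $\delta$ is injective, and $Sz$ takes finitely many values when $z$ is a coboundary.
Conversely, the series converges uniformly, so $Sz$ is continuous, and it satisfies $Sz-\rho\,\tau Sz=z$.
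If it takes finitely many values, it is locally constant.
\end{proof}

Now fix a partition $\cP$, and take three variables $\alpha_P,\beta_P,\gamma_P$ for each cell $P$.
Let $\alpha,\beta,\gamma\in C_\cP(\Delta)$ be the functions with these values.
Let $E_\cP$ be the local system of rank one over $D$ defined by $\rho=t\beta^{-1}\alpha$.

\begin{prop}\label{PROP:generic}
The image of $C_\cP(D)$ in $H^1(\Omega;E_\cP)$ has dimension at least $\ex(\cP)$.
\end{prop}
\begin{proof}
Let $Z$ be the space of coboundaries in $C_\cP(D)$.
We must show that $\dim Z\leq|\cP|-\ex(\cP)$.
Choose a partition $\cQ$ with $Z\subseteq\delta C_\cQ(D)$, put $\cQ'=\cP\vee\cQ\vee T^{-1}\cQ$, and consider
\[
\Lambda_t:C_\cQ(D)\oplus C_\cP(D)\to C_{\cQ'}(D),\qquad(\xi,z)\mapsto\beta\xi-t\alpha\,\tau\xi-\gamma z .
\]
The map $(\xi,z)\mapsto\beta^{-1}\gamma z$ sends $\ker\Lambda_t$ onto $Z$.

The matrix of $\Lambda_t$ has entries in $\Delta[t]$, and its rank is at least the rank of $\Lambda_1$ over $\Delta$.
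To see this, note that $\Delta[t]$ is an Ore domain whose division ring of fractions lies in $D$.
A singular square submatrix of $\Lambda_t$ therefore kills a polynomial vector not divisible by $t-1$, and so it stays singular at $t=1$.

Let us apply Theorem \ref{THM:FR} to $\Lambda_1$.
Up to sign, the coefficients of its variables are the maps
\[
(\xi,z)\mapsto1_P\,\xi,\qquad(\xi,z)\mapsto1_P\,\tau\xi,\qquad(\xi,z)\mapsto1_P\,z
\]
from $\cC_\cQ\oplus\cC_\cP$ to $\cC_{\cQ'}$.
Let $U\subseteq\cC_\cQ\oplus\cC_\cP$ be a subspace, with projections $W_0$ and $Z_0$.
The sum of its images is $I=N_\cP(W_0)+\cC_\cP Z_0$.
Put $W=W_0+\Q1$.
Then $N_\cP(W)\subseteq I+\cC_\cP$ and $Z_0\subseteq I\cap\cC_\cP$, so
\[
\dim N_\cP(W)\leq\dim I+|\cP|-\dim Z_0 .
\]
By Proposition \ref{PROP:linear},
\[
\dim U-\dim I\leq\dim W+\dim Z_0-\dim I\leq|\cP|-\partial_\cP W\leq|\cP|-\ex(\cP).
\]
This bounds $\dim\ker\Lambda_1$, and hence $\dim Z$.
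\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:A}]
By Lemma \ref{LEM:series} and Proposition \ref{PROP:generic}, the rank one system $E_\cP$ has $h^1-h^0\geq\ex(\cP)$.
Together with Proposition \ref{PROP:easy}, this gives
\begin{equation}\label{EQ:main}
b(\Omega)=r(\Omega)-1=\ex(X). \qedhere
\end{equation}
\end{proof}

\begin{remark}\label{REM:credit}
Jaikin-Zapirain \cite{J} proved that the least rank of a subgroup of a free group containing a given finitely generated subgroup can be computed by linear algebra over the free skew field.
Proposition \ref{PROP:generic} is a dynamical form of this theorem, and $b(\Omega)$ can be thought of as a first $L^2$-Betti number.
The proof above is different from his, although he too proceeds through successive abelian covers.
Proposition \ref{PROP:linear} is close to Shomroni's recent theorem on polymatroids on Stallings graphs \cite[Theorem 1.5]{Sh}.
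The passage from $W$ to $W'$ and $W''$ is modelled on the linear Dyson transform of \cite{HLX}.
\end{remark}

\section{The Number of Tiles}\label{SEC:rank}

In this section let us write $b(X)$ for $b(\Omega_X)$.
If $X$ is an infinite subshift, then $b(X)\geq1$.
Indeed, a model of excess $0$ is a cycle, and if its edges determined the letter at the origin, then every sequence in $X$ would be periodic.

\subsection{Mixed Substitutions and Topological Rank}

The next proof uses the left-collared complex of \cite{GM}.
The tiling space need not map to this complex; it is enough that every tiling can be read along some path in it.

\begin{prop}\label{PROP:upper}
If $X=\Sigma_{F,s}$ is infinite and minimal, and $(F,s)$ is a growing system on $n$ letters, then $b(X)\leq n^2-n$.
\end{prop}
\begin{proof}
Let $\cP$ be the partition according to the word $x_{-\ell}\cdots x_0$.
Every partition is refined by a shift of such a $\cP$, so by \eqref{EQ:main} it is enough to bound $\ex(\cP)$.
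Choose $\Phi=\Phi_j$ with $|\Phi(a)|\geq\ell$ for all letters $a$.
Every long subword of a point of $X$ occurs in some $\Phi_i(a)$ with $i\geq j$.
By compactness, every point of $X$ is a concatenation of words $\Phi(a)$.

Form a graph $\Gamma$ by joining each letter $a$ to each letter $c$ by a directed path with $|\Phi(c)|$ edges.
It has $n^2-n$ more edges than vertices.
Label the $i$th edge of this path by the subword of $\Phi(a)\Phi(c)$ of length $\ell+1$ that ends at the $i$th letter of $\Phi(c)$.
Regard the labels as cells of $\cP$, using an arbitrary cell for a word that does not occur in $X$.
For each $x\in X$ there is then a path whose labels are the cells of $x,Tx,T^2x,\ldots$.

By means of the labels, the function $\rho$ that defines $E_\cP$ and each $z\in C_\cP(D)$ become functions on edges.
For a $D$-valued function $\xi$ on the vertices, put $\delta\xi(e)=\xi(\text{tail of }e)-\rho(e)\xi(\text{head of }e)$.
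This map is injective, as one sees by looking at an edge leaving a vertex where $\xi$ has least $t$-adic valuation.
So its cokernel has dimension $n^2-n$.

If $z=\delta\xi$ on $\Gamma$, then $Sz(x)$ is the value of $\xi$ at the start of a path that reads $x$.
Thus $Sz$ takes finitely many values, and $z$ is a coboundary on $X$ by Lemma \ref{LEM:series}.
The image of $C_\cP(D)$ in $H^1(\Omega;E_\cP)$ therefore has dimension at most $n^2-n$.
Now apply Proposition \ref{PROP:generic}.
\end{proof}

Constant rational coefficients recover the bound of \cite[Corollary 3.2]{GM}.
The examples of \cite[Proposition 3.4]{GM} show that Proposition \ref{PROP:upper} is sharp.

\begin{prop}\label{PROP:towers}
If $b=b(X)\geq1$, then $b+1\leq K(X)\leq2b$.
\end{prop}
\begin{proof}
Let $\cE$ be a Kakutani--Rokhlin partition with $K$ towers.
Merging its bottom floors into a single cell gives a partition $\cV$ for which $(\cV,\cE)$ is a model of excess $K-1$.
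So $\ex(X)\leq K(X)-1$.

For the other inequality, assume that $b<\infty$.
Given a non-empty clopen set $U$ and $\epsilon>0$, we will construct a Kakutani--Rokhlin partition with at most $2b$ towers, with base in $U$, and with floors of diameter less than $\epsilon$.
Repeating this, with $U$ a small subset of the previous base and $\epsilon$ less than the distance between any two previous floors, gives the required sequence.

Choose $R$ such that any $R$ consecutive points of an orbit meet $U$, and put $H=bR$.
Since $T$ has no periodic points, some partition $\cQ_0$ has $Q\cap T^{-j}Q=\emptyset$ for all of its cells $Q$ and all $1\leq j\leq bH$.
By Lemma \ref{LEM:fine} and \eqref{EQ:main}, there is a model of excess at most $b$ with the following two properties.
\begin{enumerate}[(a)]
\item For each vertex $v$ and $0\leq j\leq H$, the set $T^jv$ has diameter less than $\epsilon$, and is either contained in $U$ or disjoint from it.
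\item Each vertex determines the $\cQ_0$-itinerary of its points at the times $0,\ldots,bH$.
\end{enumerate}
The itineraries in (b) shift by one step along each edge, so there is no directed cycle of length at most $bH$.

Let $\cS$ be the set of vertices with at least two outgoing edges; if there are none, let $\cS$ consist of any one vertex.
Then $|\cS|\leq b$, and at most $b+|\cS|\leq2b$ edges start in $\cS$.
Each such edge $e$ has a unique continuation to a path that ends on its first return to $\cS$.
Let $h(e)$ be the length of this path.
The sets $T^ke$ with $0\leq k<h(e)$ form a Kakutani--Rokhlin partition with base $\bigcup_{v\in\cS}v$, and each floor lies in a vertex.

It remains to move the base into $U$.
The paths with $h(e)\leq H$ form an acyclic graph on $\cS$.
So we can number $\cS=\{v_1,\ldots,v_q\}$ in such a way that these paths run from smaller to larger indices.
By (a), we can choose $j_i$ with $(i-1)R\leq j_i<iR$ and $T^{j_i}v_i\subseteq U$.
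If the path of $e$ runs from $v_i$ to $v_{i'}$, then
\[
j_i<h(e)+j_{i'} ,
\]
because either $i<i'$ or $h(e)>H>j_i$.
Hence delaying each visit of an orbit to $v_i$ by $j_i$ steps preserves the order of the visits to $\cS$.
It follows that the sets
\[
T^ke,\qquad j_i\leq k<h(e)+j_{i'},
\]
form a Kakutani--Rokhlin partition with one tower for each $e$ and with base in $U$.
Each new floor lies in a vertex or in some $T^jv_{i'}$ with $0\leq j<H$, so it has diameter less than $\epsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:B}]
Proposition \ref{PROP:towers} gives the bounds on $K(X)$ and the equivalence of (i) and (ii).
Clearly (iii) implies (iv).
If (iv) holds, then $\Sigma_{F,s}$ is infinite and minimal, because the orbits in a suspension are its path components.
So Proposition \ref{PROP:upper} gives (i) and the bound $n^2-n$.

That (ii) implies (iii) is standard, but let us include the argument.
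Take a sequence of partitions as in the definition of $K(X)$, the first of which determines the letter at the origin.
Let $\B$ be an alphabet containing the letters of $X$ and having at least $K(X)$ elements.
Index the words spelled by the towers of the $k$th partition by $\B$, with repetitions if necessary.
These words have the form $\theta_1\cdots\theta_k(a)$ for substitutions $\theta_k$ on $\B$, and their lengths tend to infinity.

To obtain a finite family, add a second copy $a'$ of each $a\in\B$.
Let $\kappa$ send both $a$ and $a'$ to $a'$, for every $a$.
For $a,c\in\B$, let $\lambda_{a,c}$ send $a'$ to $c$, let $\mu_{a,c}$ send $a'$ to $a'c$, and let both fix all other letters.
If $\theta_k(a)=c_1\cdots c_l$, put $\omega_a=\lambda_{a,c_1}\mu_{a,c_2}\cdots\mu_{a,c_l}$.
Then $(\prod_a\omega_a)\kappa$ sends both $a$ and $a'$ to $\theta_k(a)$.
Each initial part of this product sends each letter to a single letter or to a non-empty prefix of some $\theta_k(a)$.
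Concatenating these products over $k$ therefore gives a growing system whose words, from some stage on, all occur in $X$.
By minimality it generates $X$.
\end{proof}

\subsection{Covers and Factors}

The connected finite covers of $\Omega_X$ are the suspensions of the minimal extensions $\tilde X\to X$ that are covering maps; see \cite{GLS} for a classification of the regular ones.
They obey a version of Schreier's index formula.

\begin{thm}\label{THM:covers}
If $\pi:\tilde X\to X$ is a factor map of minimal Cantor systems and a $d$-fold covering map, then $b(\tilde X)=d\,b(X)$.
\end{thm}
\begin{proof}
The direct image of a local system of rank $m$ on $\Omega_{\tilde X}$ has rank $dm$ and the same cohomology.
So $b(\tilde X)\leq d\,b(X)$.

For the reverse inequality we may assume that the cover is regular.
Indeed, a minimal subset $\hat X$ of the space of enumerations of fibres of $\pi$ is a regular cover of $X$, say of degree $dd'$, and a $d'$-fold cover of $\tilde X$.
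The regular case then gives $dd'\,b(X)\leq b(\hat X)\leq d'\,b(\tilde X)$.

So let $G$ be the deck group, with $|G|=d$.
Choose a clopen fundamental domain $Y$, and put $\cV_0=\{gY:g\in G\}$.
Let $\cP$ be any partition of $X$ so fine that $\tilde\cP=\pi^{-1}\cP\vee\cV_0$ refines $T^{-1}\cV_0$.
Let us minimize $\partial_{\tilde\cP}$ over the finite-dimensional $\cC_{\cV_0}$-submodules of $C(\tilde X,\Q)$ that contain $1$.
The minimum is at most $\ex(\tilde\cP)$, since a model $(\cV,\cE)$ with $\cE\geq\tilde\cP$ supplies the submodule $\cC_{\cV\vee\cV_0}$.
By \eqref{EQ:submodular}, the sum of the $G$-translates of a minimizer is again a minimizer.
Call it $W$, and put $N=N_{\tilde\cP}(W)$.

The group $G$ permutes the summands of $W=\bigoplus_g1_{gY}W$ simply transitively, so $\dim W=d\dim W^G$.
In the same way, $\dim N=d\dim N^G$.
Now $W^G$ is a space of functions on $X$ containing $1$, and $N_\cP(W^G)\subseteq N^G$.
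By Proposition \ref{PROP:linear},
\[
\ex(\tilde\cP)\geq d\,(\dim N^G-\dim W^G)\geq d\,\partial_\cP W^G\geq d\ex(\cP).
\]
Take the supremum over $\cP$ and use \eqref{EQ:main}.
\end{proof}

The corresponding lower bound for subgroups of free groups is due to Jaikin-Zapirain; see \cite[Theorem 3.11]{Sh}.

\begin{cor}
Let $(X,T)$ be an infinite minimal subshift of topological rank $K$.
If $T^d$ is minimal, then $(X,T^d)$ has topological rank at least $dK/2+1$.
\end{cor}
\begin{proof}
The suspension of $T^d$ is a connected $d$-fold cover of the suspension of $T$.
Apply Theorem \ref{THM:covers} and Proposition \ref{PROP:towers}.
\end{proof}

Espinoza \cite{E} showed that topological rank does not increase on passing to a subshift factor.
For $b$ the inequality is strict.

\begin{thm}\label{THM:factors}
Let $\pi:X\to Y$ be a factor map of minimal Cantor systems.
Then $b(Y)\leq b(X)$.
If $X$ and $Y$ are subshifts and $b(Y)=b(X)<\infty$, then $\pi$ is a conjugacy.
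\end{thm}
\begin{proof}
Let $\cP$ be a partition of $Y$, and let $\rho$ define the pullback of $E_\cP$.
Since $S(z\circ\pi)=(Sz)\circ\pi$, Lemma \ref{LEM:series} shows that $\pi^*$ is injective on $H^1(\Omega_Y;E_\cP)$.
Hence $\ex(\cP)\leq b(X)$, which proves the first claim.

Now let $X$ and $Y$ be subshifts with $b(Y)=b(X)<\infty$.
Suppose first that $\pi$ is locally injective.
Then the cardinality of the fibres is upper semicontinuous and invariant, hence constant, and $\pi$ is a covering map.
Since $b(Y)\geq1$, Theorem \ref{THM:covers} shows that its degree is one.

Otherwise, some fibres contain distinct points that agree on arbitrarily long intervals.
Shift a nearest disagreement to the origin, take a limit, and reverse time if necessary.
This gives $x,x'$ in one fibre, with $x_k=x'_k$ for all $k<0$ and $x_0\neq x'_0$.
For $z\in C(X,D)$, put
\[
\eta(z)=\sum_{k\in\Z}\rho_k(x)\big(z(T^kx)-z(T^kx')\big).
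\]
The terms vanish for $k\ll0$ and tend to zero as $k\to\infty$.
Since $\rho$ takes the same values along the two orbits, the sum telescopes to zero when $z$ is a coboundary.
It also vanishes on cochains pulled back from $Y$.
But if $z$ is the indicator function of the letter $x_0$ at the origin, then $\eta(z)=1+O(t)$.
So $\pi^*$ is not onto, and $b(X)\geq\ex(\cP)+1$ for every $\cP$.
This contradicts $b(X)=b(Y)$.
\end{proof}

\subsection{Flat Unitary Bundles}

The systems $E_\cP$ are defined over a large division ring.
For substitution tiling spaces, and for many mixed ones, ordinary vector bundles are enough.

\begin{thm}\label{THM:unitary}
Let $\gamma_1,\ldots,\gamma_k$ be continuous self-maps of a finite connected graph $\Gamma$.
Suppose that $\Omega$ is homeomorphic to the inverse limit of $\Gamma$ under $\gamma_{s_1},\gamma_{s_2},\ldots$, where $s$ is uniformly recurrent.
Then there is a flat unitary bundle $E$ on $\Omega$, of finite rank $m$, with
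\[
h^1(\Omega;E)-h^0(\Omega;E)=m\,b(\Omega).
\]
\end{thm}

The hypothesis holds for every primitive aperiodic substitution by \cite{AP}.
It also holds for the self-correcting systems of \cite{GM} when $s$ is uniformly recurrent, by Theorems 2.5 and 2.9 of that paper.

The proof uses two published results.
Let $L$ be free on $a_1,\ldots,a_r$.
Let us call an endomorphism $\psi$ of $L$ \emph{compressed} if $\psi(L)$ lies in no subgroup of rank less than $r$.
Such a $\psi$ is injective, since $L$ is Hopfian.
Let $J_\psi=(\partial\psi(a_i)/\partial a_j)$ be its matrix of Fox derivatives.
\begin{enumerate}[(A)]
\item If $\psi$ is compressed, then $J_\psi$ is injective on $\ell^2(L)^r$ \cite[Corollary 1.2]{J}.
\item Complex $m\times m$ matrices whose entries are jointly algebraically independent over $\Q$ lie in a division subring of $M_m(\CC)$. This is Amitsur's theorem on generic matrices \cite[Chapter 3]{R}.
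\end{enumerate}
By Gaussian elimination, a matrix over the division ring in (B) has complex rank divisible by $m$.

\begin{proof}
Homotopies of the bonding maps do not affect local systems or cohomology.
So we may assume that each $\gamma_j$ fixes a base point and induces an endomorphism $\theta_j$ of $G=\pi_1(\Gamma)$.
For a word $u$, let $\theta_u$ denote the corresponding composition.
Among all subwords $u$ of $s$ and subgroups $L\supseteq\theta_u(G)$ of $G$, choose a pair for which the rank $r$ of $L$ is least.

A tail of $s$ has the form $uv_1uv_2\cdots$, with only finitely many different words $v_i$.
Let $\psi_i:L\to L$ be the restriction of $\theta_{uv_i}$.
Its image contains $\theta_{uv_iu}(G)$, so $\psi_i$ is compressed.
The inverse system of groups $G$ is interleaved with the system $(L,\psi_i)$.
Put $\iota_i=\psi_1\cdots\psi_{i-1}$, with $\iota_1$ the identity.

A representation $\rho$ of $L$ of dimension $m$ defines a local system $E$ on $\Omega$ with $H^j(\Omega;E)=\varinjlim H^j(L;\rho\iota_i)$.
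The $i$th group is computed from a two-term complex of dimensions $m$ and $rm$.
The map to the next complex is the identity in degree $0$ and is $\rho\iota_i(J_{\psi_i})$ in degree $1$.
Every local system on $\Omega$ arises in this way after discarding finitely many stages.
Hence $b(\Omega)\leq r-1$, and in particular $r\geq1$.
It remains to find a unitary $\rho$ for which all the matrices $\rho\iota_i(J_{\psi_i})$ are invertible, since then $h^1-h^0=(r-1)m$.

Let $J$ be one of the finitely many matrices $J_{\psi_i}$.
Let $R_l$ be the irreducible representation of $SL_2(\CC)$ of dimension $l$, and consider the Zariski closed sets
\[
Y_l=\{\sigma\in\operatorname{Hom}(L,SL_2(\CC)):\dim\ker R_l\sigma(J)\geq l\}.
\]
Suppose that $\sigma:L\to SU(2)$ is faithful.
For $g\neq1$ we have $\sigma(g)\neq\pm I$, so $\operatorname{tr}R_l\sigma(g)$ is bounded in $l$.
Thus the spectral measures of $R_l\sigma(J^*J)$, divided by $l$, converge in moments to the spectral measure of $J^*J$ on $\ell^2(L)^r$.
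Their supports are uniformly bounded, so they converge weakly.
By (A), the limit has no atom at $0$.
Therefore $\dim\ker R_l\sigma(J)=o(l)$, and $\sigma\notin\bigcap_lY_l$.

The Zariski topology is Noetherian, so $\bigcap_lY_l=Y_1\cap\cdots\cap Y_{l_0}$ for some $l_0$.
Choose one $l_0$ that works for all the matrices $J$, and put $m=l_0!$.
Fix a faithful $\sigma_0:L\to SU(2)$.
For each $i$, the representation $\sigma_0\iota_i$ is faithful, so for some $l\leq l_0$ it lies outside the set $Y_l$ belonging to $J_{\psi_i}$.
The direct sum $\rho'$ of $m/l$ copies of $R_l\sigma_0$ then satisfies $\dim\ker\rho'\iota_i(J_{\psi_i})<m$.

Finally, let $\rho$ send the basis of $L$ to unitary $m\times m$ matrices with algebraically independent entries.
These exist because $U(m)$ is Zariski dense in $GL_m(\CC)$.
Ranks can only drop under specialization, so $\dim\ker\rho\iota_i(J_{\psi_i})<m$ for every $i$.
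By (B) this dimension is a multiple of $m$, and so it is zero.
\end{proof}

\begin{remark}
We have not been able to decide whether finite-dimensional complex local systems compute $b(\Omega)$ for every tiling space.
The proof above needs the finiteness of the set of maps $\psi_i$.
\end{remark}

\subsection{An Example}

The last example shows that the coefficients in Theorem \ref{THM:B} cannot be restricted to constant ones, to flat line bundles, or to those coming from finite covers.

\begin{example}\label{EX:solvable}
For $k\geq0$, let $n_k=3k+3$ and $\A_k=\{1,\ldots,n_k\}$.
Put $p=(k+1)!$, and consider the following words over $\A_k$:
\begin{gather*}
P=1^p2^p,\qquad Q=2^p1^p,\\
U_0=33\ P\ P\ 1\ P\ 2\ P\ 3\ P\cdots P\ n_k\ P\ 1 .
\end{gather*}
There are $n_k+2$ displayed copies of $P$ in $U_0$.
Let $U_i$ be the result of replacing the $i$th of them by $Q$.
Define $\phi_k$ on $\A_{k+1}$ by $\phi_k(j)=U_{j-1}$, and let $X$ be the subshift generated by the words $\phi_0\cdots\phi_k(j)$.

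The words $U_i$ are distinct, contain every letter, and have the same letter counts.
They all begin with $3$ and end with $1$.
In a concatenation of them, the word $33$ occurs only at their starting points, so every point of $X$ has a unique decomposition into supertiles of each level.
Thus $X$ is infinite, minimal and uniquely ergodic, and $\Omega$ is the inverse limit of wedges of $n_k$ circles under the maps $\phi_k$.
Let $G_k$ be the free group on $\A_k$.
\end{example}

\begin{prop}
For the tiling space of Example \ref{EX:solvable}, the following hold.
\begin{enumerate}[(i)]
\item If a local system $E$ of rank $m$ over a commutative field is defined by a representation of some $G_k$ with virtually solvable image, then $h^1(\Omega;E)\leq2m$.
\item There is a flat $SU(2)$-bundle $E$ with $h^1(\Omega;E)=\infty$.
\end{enumerate}
In particular, $\Omega$ is not homeomorphic to the tiling space of any growing mixed substitution system.
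\end{prop}
\begin{proof}
In both parts, let $\rho_l$ denote the representation induced on $G_l$, so that $H^1(\Omega;E)=\varinjlim H^1(G_l;\rho_l)$.
Write $U_0=V_iPW_i$ and $U_i=V_iQW_i$.

(i) We may take the field to be algebraically closed.
Since $h^1$ is subadditive in short exact sequences, we may also take the representation to be irreducible.
Its image is then virtually abelian, by the theorems of Lie--Kolchin and Clifford.
For large $l$, the $(l+1)!$-th powers of any two elements of the image commute, and so $\rho_l(P)=\rho_l(Q)$.
A cocycle $z$ on $G_l$ then satisfies
\[
z(U_i)-z(U_0)=\rho_l(V_i)\big(z(Q)-z(P)\big).
\]
Its pullback to $G_{l+1}$ is therefore determined by the two vectors $z(U_0)$ and $z(Q)-z(P)$.
So all but finitely many maps in the direct limit have rank at most $2m$.

(ii) Let $\rho_0:G_0\to SU(2)$ be faithful.
The maps $\phi_k$ are injective on positive words, so $\rho_l(P)\neq\rho_l(Q)$.
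The difference of two distinct elements of $SU(2)$ is invertible.

Let $z$ be a cocycle on $G_l$, and let $G_l$ act on $\CC^2$ by $g\cdot v=z(g)+\rho_l(g)v$.
The equation $P\cdot u=Q\cdot u$ has exactly one solution $u$.
Suppose that $z$ pulls back to a coboundary on $G_{l+1}$, so that all the $U_i$ fix a common point $v$.
Then $P\cdot(W_i\cdot v)=Q\cdot(W_i\cdot v)$, and hence $W_i\cdot v=u$ for every $i$.
From $W_1=PW_2$ we get $P\cdot u=u$.
From $W_{j+1}=jPW_{j+2}$ we then get $j\cdot u=u$ for every letter $j$.
So $z$ is a coboundary.

Thus all the maps in the direct limit are injective, and $h^1(\Omega;E)\geq2(n_l-1)$ for every $l$.
The last claim follows from Theorem \ref{THM:B}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP} J.~E. Anderson and I.~F. Putnam.
Topological invariants for substitution tilings and their associated $C^*$-algebras.
\emph{Ergodic Theory Dynam. Systems}, 18:509--537, 1998.

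\bibitem{DDMP} S.~Donoso, F.~Durand, A.~Maass, and S.~Petite.
Interplay between finite topological rank minimal Cantor systems, $\mathcal S$-adic subshifts and their complexity.
\emph{Trans. Amer. Math. Soc.}, 374:3453--3489, 2021.

\bibitem{E} B.~Espinoza.
Symbolic factors of $\mathcal S$-adic subshifts of finite alphabet rank.
arXiv:2008.13689.

\bibitem{FR} M.~Fortin and C.~Reutenauer.
Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank.
\emph{S\'em. Lothar. Combin.}, 52:Article B52f, 2004.

\bibitem{GLS} F.~G\"ahler, J.~Liu, and L.~Sadun.
Covers of tiling spaces.
arXiv:2606.14276.

\bibitem{GM} F.~G\"ahler and G.~R. Maloney.
Cohomology of one-dimensional mixed substitution tiling spaces.
\emph{Topology Appl.}, 160:703--719, 2013.
Numbering as in arXiv:1112.1475.

\bibitem{HPS} R.~H. Herman, I.~F. Putnam, and C.~F. Skau.
Ordered Bratteli diagrams, dimension groups and topological dynamics.
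\emph{Internat. J. Math.}, 3:827--864, 1992.

\bibitem{HLX} X.-D. Hou, K.~H. Leung, and Q.~Xiang.
A generalization of an addition theorem of Kneser.
\emph{J. Number Theory}, 97:1--9, 2002.

\bibitem{J} A.~Jaikin-Zapirain.
Free groups are $L^2$-subgroup rigid.
arXiv:2403.09515.

\bibitem{R} L.~H. Rowen.
\emph{Polynomial Identities in Ring Theory}.
Academic Press, 1980.

\bibitem{Sa} L.~Sadun.
Pattern-equivariant cohomology with integer coefficients.
\emph{Ergodic Theory Dynam. Systems}, 27:1991--1998, 2007.

\bibitem{Sh} Y.~Shomroni.
Polymatroids on free groups.
With an appendix joint with N.~Ta Shma.
arXiv:2612.51137.

\end{thebibliography}

\end{document}
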